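\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Counting packings of non-generic subsets in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract\footnote{Math. class: 05A15, 05A16, 05B40, 05C70}:
A formula of Bacher counts the choices of pairwise disjoint translates
of $n$ subsets in a group of order $N$. It requires a genericity
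condition which allows at most $(\log N)^{1+o(1)}$ sets other than
singletons. We extend it to an exact formula for all families. Our main
result is a closed asymptotic formula, with relative error $O(1/N)$, for
sets of bounded size with boundedly repeated differences which fill any
fixed proportion less than $1$ of the group. It remains asymptotically
exact if differences are repeated $N^c$ times and only $N^{1-c}$
elements are left uncovered, for a small $c>0$.}

\section{Introduction}

Let $G$ be a group of finite order $N$ and let $\cS_1,\dots,\cS_n$ be
non-empty subsets of $G$, of sizes $s_1,\dots,s_n$. Following Bacher
\cite{Ba}, we call $(g_1,\dots,g_n)\in G^n$ a {\it packing} if no two of
the translates $g_i\cS_i$ meet. We write $\alpha$ for the number of
packings. A {\it relation} is an identity $t_1\cdots t_k=1$ with
$t_l\in\cS_{i_l}^{-1}\cS_{i_l}\setminus\{1\}$ for distinct indices
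$i_1,\dots,i_k$. A family without relations is {\it generic}.

Let $\sigma_1,\sigma_2,\dots$ be the elementary symmetric functions of
$s_1,\dots,s_n$, and set $\sigma=\sigma_1$. The main result of
\cite{Ba}, Theorem 2.1 there, states that a generic family satisfies
\begin{equation}\label{bacher}
\alpha=P(s_1,\dots,s_n):=N^nU(N^{-1},\sigma_1,\sigma_2,\dots)\ .
\end{equation}
By Sections 2 and 11 of \cite{Ba}, the series $U$ is
$1-\sum_{i\geq2}\sigma_iq_i$, where $q_1=0$, $q_2=x$ and
\begin{equation}\label{recq}
q_i=x\bigl((i-2-\sigma)q_{i-1}+(i-3)q_{i-2}\bigr)\qquad(i\geq3)\ .
\end{equation}

Generic families are short. In an abelian group, genericity forces
$s_1\cdots s_n\leq N$. In any group, choose
$t_i\in\cS_i^{-1}\cS_i\setminus\{1\}$ whenever $s_i\geq2$, and join $x$
in one copy of $G$ to $xt_i$ in a second copy by an edge of colour $i$.
For a generic family this properly coloured graph has no rainbow cycle.
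By \cite{AB}, its degree is at most $(\log N)^{1+o(1)}$. Singletons
aside, Formula (\ref{bacher}) thus concerns about $\log N$ sets, whereas
the group has room for a number of sets proportional to $N$.

We remove genericity in two ways. First, we give an exact formula for
arbitrary families whose first term is (\ref{bacher}). Second, we
determine $\alpha$ up to a factor $1+o(1)$ for sets of bounded size at
every density $\sigma/N<1$. Relations of every length are allowed. We
ask only that no single element occurs too often as a difference.

\medskip
\noindent{\bf Example.} Take $\cS_i=\{0,i\}\subset\mathbb Z/N\mathbb Z$
for $1\leq i\leq n=\lfloor uN\rfloor$, with $0<u<1/2$ fixed. The first
three sets are already not generic. We obtain
\begin{equation}\label{skolem}
\alpha\sim\frac{N^{\underline{2n}}}{N^n}\ e^{(1-u)/2}
\prod_{k\geq1}\Bigl(1+\frac{\sin 2\pi ku}{\pi k}\Bigr)^{-1},
\end{equation}
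where $N^{\underline k}=N(N-1)\cdots(N-k+1)$.
\medskip

I know of no earlier extension of (\ref{bacher}). The number $\alpha$ is
a value of the balanced chromatic polynomial of a gain graph \cite{Za},
and our exact formula is a relative of the loop series of \cite{CC}.
Packings are also matchings in a hypergraph. For matchings in regular
hypergraphs with small codegrees, entropy and greedy methods estimate
the logarithm of the count, see Luria \cite{Lu} and Lee \cite{Lee}. The
error terms there are polynomial in the number of vertices, whereas ours
tends to zero. Estimates up to $1+o(1)$ were obtained by Eberhard,
Manners and Mrazovi\'c for transversals of group tables and of
quasirandom Latin squares \cite{E1,E2}. A determinant similar to ours
occurs in McCullagh's approximation of permanents \cite{Mc}.

Our proof uses the entropy method of Radhakrishnan \cite{Ra}, in the
form given by Luria \cite{Lu}, and the vertex recursion for matchings
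\cite{HL}. Recursions for ratios of counts are used for asymptotic
enumeration in \cite{LW}. The plan of feeding a crude concentration
bound into a hierarchy of exact equations comes from random matrix
theory, see for example \cite{BG}.

Section \ref{sectmain} states the results and reduces the asymptotic
formula to three propositions. Section \ref{sectexact} proves the exact
formula. Sections \ref{sectconc}, \ref{sectcorr} and \ref{sectstep}
prove the three propositions. Section \ref{sectU} expresses $U$ as an
integral and compares it with the true count. Section \ref{sectex}
contains examples, two of which show that our hypotheses cannot be
dropped. Section \ref{sectconj} states what remains open.


\section{Main results}\label{sectmain}

For $J\subset\{1,\dots,n\}$ we set $s_J=\sum_{i\in J}s_i$ and
$\Omega_J=\{(i,a)\ \vert\ i\in J,\ a\in\cS_i\}$. Given a permutation
$\pi$ of $\Omega_J$, let $\nu(\pi)$ be the number of $(g_i)\in G^J$ for
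which the map $(i,a)\longmapsto g_ia$ is constant on each orbit of
$\pi$. We call $\pi$ a {\it core on $J$} if it moves at least two points
$(i,a)$ for every $i\in J$, and we set
$$w(J)=\frac1N\sum_{\pi\text{ core on }J}\sgn(\pi)\,\nu(\pi)\ .$$

\begin{thm}\label{thmexact}
Every family of non-empty subsets of $G$ satisfies
$$\alpha=P(s_1,\dots,s_n)+\sum_{J\neq\emptyset}w(J)\,
P\bigl(s_J,(s_i)_{i\notin J}\bigr)\ .$$
We have $w(J)=0$ if the subfamily indexed by $J\neq\emptyset$ is generic.
\end{thm}

Each correction term is thus Bacher's polynomial for the family in which
the sets indexed by $J$ are merged into one.

\begin{cor}\label{corconverse}
Formula (\ref{bacher}) holds for all subfamilies of a family if and only
if this family is generic. If a family is not generic but all its proper
subfamilies are, then $(-1)^n\bigl(\alpha-P(s_1,\dots,s_n)\bigr)>0$.
\end{cor}

We turn to the asymptotic formula. Suppose $\sigma<N$ and let
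$p=1-\sigma/N$ be the proportion of uncovered elements. For $t\neq1$ set
$$r(t)=\sharp\{(i,a,b)\ \vert\ a,b\in\cS_i,\ a^{-1}b=t\}\ ,$$
and set $r(1)=0$. Let $D=\max(1,\max_t r(t))$. The symmetric matrix
$$K(x,y)=\frac1N\,r(x^{-1}y)\qquad(x,y\in G)$$
has row sums $\kappa=\frac1N\sum_is_i(s_i-1)$. We denote by $K_0$ its
restriction to functions of sum zero. Finally, we set
$$\Lambda=\frac1N\sum_{i<j}\bigl(s_is_j-\sharp(\cS_i\cS_j^{-1})\bigr)
\qquad\text{and}\qquad\Theta=\frac{2D}p\ .$$

\begin{thm}\label{thmmain}
For every $s\geq2$ there is a constant $C$ with the following property.
If all $s_i$ are at most $s$, $\sigma<N$ and $\Theta^C\leq N$, then
\begin{equation}\label{main}
\alpha=\frac{N^{n-\sigma}N^{\underline\sigma}}{\sqrt{\det(\Id+K_0)}}\
\exp\Bigl(\Lambda-\frac14\tr K^2+\varepsilon\Bigr)
\qquad\text{with}\quad|\varepsilon|\leq\frac{\Theta^C}N\ .
\end{equation}
\end{thm}

The error is $O(1/N)$ if $D$ and $1/p$ are bounded. It is $O(N^{-1/3})$
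if $D\leq N^c$ and $p\geq N^{-c}$ for $c=1/(3C)$. Generic families have
$D\leq s$, and independent uniformly random sets have $D=O(\log N)$ with
high probability. For abelian $G$, the determinant is the product of
$p+\frac1N\sum_i|\sum_{a\in\cS_i}\chi(a)|^2$ over all non-trivial
characters $\chi$.

\begin{cor}\label{corU}
If moreover $\sum_is_i^2\leq N/3$, then
$$\alpha=\frac{P(s_1,\dots,s_n)}{\sqrt{\det(\Id+K)}}\
\exp\Bigl(\Lambda-\frac14\tr K^2+O_s(\Theta^C/N)\Bigr)\ .$$
In particular, for bounded $s$ and $D$, Formula (\ref{bacher}) is
asymptotically exact whenever $n=o(N)$.
\end{cor}

The group law plays no role in the proof of Theorem \ref{thmmain}. We
prove it in the following setting. A set $X$ has $N$ points. Each
{\it piece} $i\in\{1,\dots,n\}$ has a list $E_i$ of $N$ {\it positions}.
These are subsets of $X$ of size $s_i$, not necessarily distinct, and
every point lies in exactly $s_i$ of them. A packing selects one
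position for each piece, the selected positions being disjoint. For
$x\neq y$, the number of positions containing $x$ and $y$ is
$NK(x,y)\leq D$. The diagonal of $K$ is zero, and
$$\Lambda=\frac1{N^2}\sum_{i<j}\ \sum_{e\in E_i,\,e'\in E_j}
\max(|e\cap e'|-1,0)\ .$$
For $X=G$ and $E_i=(g\cS_i)_{g\in G}$ these are the previous
definitions. Denoting by ${\bf 1}_e$ the indicator vector of $e$, we
have
\begin{equation}\label{positive}
\Id+K=p\,\Id+\frac1N\sum_i\sum_{e\in E_i}{\bf 1}_e{\bf 1}_e^T
\ \geq\ p\,\Id\ .
\end{equation}

We write $a\ll b$ or $a=O^*(b)$ if $|a|\leq\Theta^cb$ with $c$ depending
only on $s$. In a statement about all {\it bounded} sets, $c$ may also
depend on a bound for their size. Only finitely many such bounds are
used, all depending only on $s$. We assume $N\geq\Theta^C$ with $C$
large. Since $\Theta\geq2$, any quantity $O^*(N^{-\gamma})$ with
$\gamma=\gamma(s)>0$ is then as small as we wish.

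Let $\alpha_I$, $p_I$, $K_I$, $\Lambda_I$ refer to the subfamily indexed
by $I$, and let $\Psi_I$ be the logarithm of the right side of
(\ref{main}) for this subfamily, with $\varepsilon=0$. Let $R_I$ be the
inverse of $\Id+K_I$ on functions of sum zero, extended by zero on
constants. The symbols $\PP_I$ and $\EE_I$ refer to a uniformly random
packing of $I$, and $H$ denotes its set of {\it holes}, that is, of
uncovered points. We call $I$ {\it tame} if
$$\Bigl|\frac{\alpha_J}{Np_{J\setminus\{i\}}^{s_i}\,
\alpha_{J\setminus\{i\}}}-1\Bigr|\leq N^{-1/2}
\qquad\text{whenever } i\in J\subset I\ .$$

Theorem \ref{thmmain} rests on three propositions, each of which is used
in the proof of the next one. We set $\eta=N^{-1/(5s^2)}$.

\begin{prop}\label{propconc}
Let $I$ be tame. Let $\mathcal T$ be a list of at most $N$ subsets of
$X$, all of the same size $\ell\in\{1,\dots,s\}$, such that no point
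lies in more than $sD$ of them. Then
$$\PP_I\Bigl(\bigl|\sharp\{T\in\mathcal T\ \vert\ T\subset H\}
-p_I^\ell\,\sharp\mathcal T\bigr|>\eta N\Bigr)\leq\exp(-\sqrt N)\ .$$
\end{prop}

\begin{prop}\label{propcorr}
There is a function $\theta\geq0$ on $X^2$ with
$\sum_a\theta(a,b)\ll1/N$ for all $b$, such that the following holds for
every tame $I$. For $B\subset X$ set
$$M(B)=\EE_I\prod_{x\in B}\bigl(p_I^{-1}1_{x\in H}-1\bigr)\ ,$$
and let $d(B)$ be the number of positions of pieces of $I$ containing
$B$. Then bounded sets satisfy
\begin{align}
M(B)&\ll1/N&&(B\neq\emptyset),\label{M1}\\
M(\{a,b\})&=-\frac1{p_IN}-R_I(a,b)+O^*\bigl(N^{-2}+\theta(a,b)\bigr)
&&(a\neq b),\label{M2}\\
M(B)&=(-1)^{|B|}d(B)/N+O^*(N^{-2})&&(|B|\geq3).\label{M3}
\end{align}
\end{prop}

\begin{prop}\label{propstep}
There are numbers $\theta_1,\dots,\theta_n\geq0$ with sum $O^*(1/N)$
such that, for $I$ tame and $j\notin I$,
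\begin{align}
\alpha_{I\cup\{j\}}/\alpha_I&=Np_I^{s_j}\bigl(1+O^*(1/N)\bigr)\ ,
\label{step1}\\
\log(\alpha_{I\cup\{j\}}/\alpha_I)&=\Psi_{I\cup\{j\}}-\Psi_I
+O^*(N^{-2}+\theta_j)\ .\label{step2}
\end{align}
\end{prop}

\noindent{\bf Proof of Theorem \ref{thmmain}}\ \ The empty set is tame.
If all proper subsets of $I$ are tame, then so is $I$ by (\ref{step1}).
Hence every subset is tame. We add up (\ref{step2}) for
$I=\{1,\dots,j-1\}$ and $j=1,\dots,n$, and use $n<N$ and
$\Psi_\emptyset=0$.\epf


\section{Proof of Theorem \ref{thmexact}: Cores and forests}
\label{sectexact}

Let $\Omega=\Omega_{\{1,\dots,n\}}$. The signs of the permutations
preserving a map on $\Omega$ add up to $1$ if the map is injective, and
to $0$ otherwise. Hence
$$\alpha=\sum_\tau\sgn(\tau)\nu(\tau)\ ,$$
where $\tau$ runs through all permutations of $\Omega$.

Let $\Gamma(\tau)$ be the bipartite multigraph whose vertices are the
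indices $1,\dots,n$ and the orbits of $\tau$, with an edge joining $i$
to the orbit of $(i,a)$ for each $(i,a)\in\Omega$. Then $\nu(\tau)$
counts the labellings of the vertices by elements $g_i,z_O$ of $G$ such
that $g_ia=z_O$ along each edge. A pendant edge does not affect this
number, and a tree component multiplies it by $N$. The permutations for
which $\Gamma(\tau)$ is a forest thus contribute
$$F(s_1,\dots,s_n)=\sum_{\Gamma(\tau)\text{ forest}}
\sgn(\tau)N^{c(\tau)}\ ,$$
where $c(\tau)$ is the number of components.

In general, repeated deletion of vertices of degree at most $1$ leaves
the {\it $2$-core} of $\Gamma(\tau)$. Let $J(\tau)$ be the set of
indices in it, and fix $J\neq\emptyset$. Every $\tau$ factors uniquely
as $\tau=\pi\rho$, where $\pi$ permutes $\Omega_J$ and each orbit of
$\rho$ meets $\Omega_J$ at most once. Here $\pi$ is the first-return map
of $\tau$ to $\Omega_J$. The edges in $\Omega_J$ form a subgraph
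$\Gamma(\pi)$ of $\Gamma(\tau)$.

We have $J(\tau)=J$ if and only if $\pi$ is a core on $J$ and the
contraction of $\Gamma(\pi)$ to a single vertex turns $\Gamma(\tau)$
into a forest. Indeed, if $J(\tau)=J$, then $\Gamma(\pi)$ is the
$2$-core together with some pendant edges, and both conditions follow.
Conversely, the second condition implies that $\Gamma(\tau)$ and
$\Gamma(\pi)$ have the same $2$-core, and the first one that this
$2$-core has index set $J$.

Let $\Gamma'(\rho)$ be $\Gamma(\rho)$ with all indices of $J$
identified. This is the graph of $\rho$ for a family with sizes
$s_J,(s_i)_{i\notin J}$. Its edges in $\Omega_J$ form a star, whose
contraction gives the same graph as the contraction above. The second
condition therefore says that $\Gamma'(\rho)$ is a forest. If this
forest has $c$ components, then $\nu(\tau)=\nu(\pi)N^{c-1}$. Moreover,
if $\rho$ is any permutation for which $\Gamma'(\rho)$ is a forest, then
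each of its orbits meets $\Omega_J$ at most once, since there are no
double edges. The permutations with $J(\tau)=J$ thus contribute
$w(J)F(s_J,(s_i)_{i\notin J})$.

Consider a core $\pi$ on $J$ with $\nu(\pi)>0$, and a labelling counted
by $\nu(\pi)$. After deletion of the fixed points, $\Gamma(\pi)$ has
minimal degree at least $2$, so it has a cycle. Let a cycle pass through
$i_l$ along the edges $(i_l,b_l)$ and $(i_l,a_l)$, for $l=1,\dots,k$.
With indices modulo $k$, we have
$z_l:=g_{i_l}a_l=g_{i_{l+1}}b_{l+1}$. The elements
$t_l=b_l^{-1}a_l=z_{l-1}^{-1}z_l$ then form a relation. This shows
$w(J)=0$ for generic subfamilies.

In particular $\alpha=F$ for generic families. Generic families with
prescribed sizes exist in $\mathbb Z/N\mathbb Z$ for all large $N$
\cite[Section 1]{Ba}. By (\ref{bacher}), the polynomials $F$ and $P$ in
$N$ coincide.\epf

\noindent{\bf Proof of Corollary \ref{corconverse}}\ \ It suffices to
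prove the second statement. For $n=2$ we have
$\alpha-P=N(s_1s_2-\sharp(\cS_1\cS_2^{-1}))$, which is positive if there
is a relation. Let $n\geq3$. Theorem \ref{thmexact} gives
$\alpha-P=Nw(\{1,\dots,n\})$. If $\pi$ is a core on $\{1,\dots,n\}$ with
$\nu(\pi)>0$, every cycle of $\Gamma(\pi)$ yields a relation and has
therefore length $2n$. Fix one cycle. A chord, or a further orbit with
at least two points, would create a shorter one. Hence $\pi$ is a
product of $n$ disjoint transpositions and has sign $(-1)^n$. Such a
core exists: a relation with $t_l=b_l^{-1}a_l$ gives the transpositions
exchanging $(i_l,a_l)$ and $(i_{l+1},b_{l+1})$.\epf


\section{Proof of Proposition \ref{propconc}: An entropy bound}
\label{sectconc}

In this section and the next one we fix a tame set $I$ and write $p,K,R$
for $p_I,K_I,R_I$. We keep the value of $\Theta$, so that $1/p\ll1$.

We add $m=pN$ labelled singleton pieces to $I$, which gives
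$n'\leq N$ pieces. Their packings are tilings of $X$, and we call the
selected positions {\it tiles}. Each packing of $I$ extends to $m!$
tilings, in which $H$ is the set covered by the added singletons.
Tameness gives
$\alpha_I\geq\exp(-2\sqrt N)N^{|I|-s_I}N^{\underline{s_I}}$. Since
$N!\geq N^N\exp(-N)$, the number of tilings is at least
\begin{equation}\label{lower}
N^{n'}\exp(-N-2\sqrt N)\ .
\end{equation}

\begin{lem}\label{lemspread}
Prescribe disjoint positions for a set $J$ of the $n'$ pieces, covering
a set $W$ of $w\leq N/(2s)$ points. A uniformly random tiling uses these
positions with probability at most
$$N^{-|J|}\exp\bigl(2Dw^2/N+O^*(N^{1-1/s})\bigr)\ .$$
\end{lem}

\pf We may assume that such a tiling exists, and we choose one uniformly
at random. Give the pieces $i\notin J$ independent uniform labels
$t_i\in[0,1]$ and reveal their tiles in decreasing order of labels. Let
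$Y_i$ be the number of positions of $i$ missing $W$ and all tiles
revealed before that of $i$. By the chain rule for entropy, the
logarithm of the number of tilings in question is at most
$\sum_{i\notin J}\EE\log Y_i$.

Let $z_i\geq N-sw\geq N/2$ be the number of positions of $i$ missing
$W$. For a given tiling, let $b_i$ count those which meet the tile of
$i$ or contain two points of one tile. At most $sN/2$ pairs of points
lie in a common tile, so
$$\sum_ib_i\leq s^2N+sDN/2\leq2s^2DN\ .$$
Any other position missing $W$ meets $s_i$ different tiles, none of them
the tile of $i$. Given the tiling and $t_i=t$, it is counted by $Y_i$
with probability $t^{s_i}$. Jensen's inequality yields
\begin{align*}
\EE\log Y_i&\leq\EE\int_0^1\log(z_it^{s_i}+b_i)\,dt\\
&\leq\log z_i-s_i+\EE\int_0^1\log\Bigl(1+\frac{2b_i}{Nt^s}\Bigr)dt\ .
\end{align*}
By concavity, the last integrals add up to at most
$$N\int_0^1\log\Bigl(1+\frac{4s^2D}{Nt^s}\Bigr)dt
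\leq N\Bigl(\frac{4s^2D}N\Bigr)^{1/s}\int_0^\infty\log(1+t^{-s})\,dt
\ll N^{1-1/s}\ .$$
Bonferroni's inequality gives
$z_i\leq N-s_iw+\sum_{e\in E_i}\binom{|e\cap W|}2$. As
$\sum_{i\notin J}s_i=N-w$, we get
$$\sum_{i\notin J}\Bigl(\log\frac{z_i}N-s_i\Bigr)
\leq-\frac{w(N-w)}N+\frac{Dw^2}{2N}-(N-w)\leq-N+\frac{2Dw^2}N\ .$$
Division by (\ref{lower}) ends the proof.\epf

Set $q=\lfloor N^{1-1/(2s)}\rfloor$ and
$\gamma=(sDq/N)^{1/s}\ll N^{-1/(2s^2)}$. Let $B_0\subset B\subset X$
with $|B|\leq sq$. We bound the probability that $H\cap B=B_0$ by
summing Lemma \ref{lemspread} over all possibilities for the tiles
meeting $B$. These cover at most $s^2q$ points, and each of them carries
a weight $1/N$.

The possible tiles for a point of $B_0$ have total weight $p$. For a
point of $B\setminus B_0$ which is the only point of $B$ in its tile,
the total weight is at most $1-p$. Let $B_1$ be the set of remaining
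points of $B$. We choose their tiles one by one, always covering the
first uncovered point of $B_1$. Each choice has total weight at most
$D|B|/N\leq\gamma^s<1$, and there are at least $|B_1|/s$ choices. This
gives a weight of at most $\gamma^{|B_1|}$. Summing over $B_1$, we
obtain the total weight $p^{|B_0|}(1-p+\gamma)^{|B\setminus B_0|}$.
With $p'=p/(1+\gamma)$, it follows that
\begin{equation}\label{domin}
\PP_I(H\cap B=B_0)\leq\exp\bigl(O^*(qN^{-1/(2s^2)})\bigr)\,
(p')^{|B_0|}(1-p')^{|B\setminus B_0|}\ .
\end{equation}

Take $q$ pairwise disjoint members of $\mathcal T$, with union $B$, and
let $Z$ be the number of them contained in $H$. Under the product law on
the right side of (\ref{domin}), $Z$ is binomial with parameters $q$ and
$(p')^\ell$. We have $|(p')^\ell-p^\ell|\leq s\gamma\leq\eta/4$.
Hoeffding's inequality and (\ref{domin}) give
$$\PP_I\bigl(|Z-p^\ell q|>\eta q/2\bigr)
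\leq2\exp\bigl(O^*(qN^{-1/(2s^2)})-\eta^2q/8\bigr)
\leq N^{-1}\exp(-\sqrt N)\ ,$$
because $\eta^2=N^{-2/(5s^2)}$ and $\eta^2q\geq N^{0.65}/2$.

A member of $\mathcal T$ meets at most $s^2D$ members. We can therefore
remove groups of $q$ pairwise disjoint members until at most
$s^2Dq\leq\eta N/2$ members remain. A union bound over these at most $N$
groups proves the proposition.\epf


\section{Proof of Proposition \ref{propcorr}: Correlations of holes}
\label{sectcorr}

\subsection{A hierarchy of linear equations}

We consider the hypergraph with vertex set $V=X\sqcup I$ having one
{\it edge} $e\cup\{i\}$ for each $i\in I$ and each $e\in E_i$. In this
section $e$ denotes an edge, and $d(B)$ is the number of edges
containing $B\subset V$. We write $B+v$ for $B\cup\{v\}$. Set $p_v=p$
for $v\in X$ and $p_v=0$ for $v\in I$. Then
\begin{equation}\label{degrees}
p_v+d(\{v\})/N=1\ ,\qquad d(B)\leq sD\ll1\quad\text{if }|B|\geq2\ .
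\end{equation}
In particular, only $O^*(1)$ edges through $v$ meet a given bounded set
not containing $v$.

Let $y_x=p^{-1}1_{x\in H}$ and $\xi_x=y_x-1$, and denote by $y^T$ and
$\xi^T$ the products over $T\subset X$. For $J\subset I$ and
$W,B\subset V$ we set
\begin{gather*}
\gamma_J=\frac{\alpha_{I\setminus J}}{\alpha_I}\prod_{i\in J}(Np^{s_i})\ ,
\qquad
f(W)=\gamma_{W\cap I}\,\EE_{I\setminus W}\bigl(y^{W\cap X}\bigr)\ ,\\
M(B)=\sum_{W\subset B}(-1)^{|B\setminus W|}f(W)\ .
\end{gather*}
Equivalently,
\begin{equation}\label{Mexp}
M(B)=\sum_{J\subset B\cap I}(-1)^{|B\cap I|-|J|}\,\gamma_J\,
\EE_{I\setminus J}\bigl(\xi^{B\cap X}\bigr)\ .
\end{equation}
This extends the definition in Proposition \ref{propcorr}. Tameness
gives $\gamma_J\leq2^{|J|}$, so $M(B)\ll1$ for bounded $B$.

For a function $F$ on subsets of $V$ and $v\notin B$, we set
$$\cL F(B,v)=F(B+v)+\frac1N\sum_{\substack{e\ni v\\e\cap B=\emptyset}}\
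\sum_{\substack{A\subset e\\A\not\subset\{v\}}}F(B\cup A)\ .$$

\begin{lem}\label{lemhier}
For $v\notin B$, the number $\cL M(B,v)$ equals
$$\frac1N\sum_{\substack{e\ni v\\e\cap B\neq\emptyset}}
\Bigl(M(B)+M(B+v)-(-1)^{|B\cap e|}\sum_{A\subset e}
M\bigl((B\setminus e)\cup A\bigr)\Bigr)\ .$$
\end{lem}

\pf Up to normalization, $f(W)$ counts the packings of $I\setminus W$
missing $W\cap X$. In such a packing, a vertex $v\notin W$ is either a
hole or lies in exactly one selected edge. This gives
$$f(W)=p_vf(W+v)+\frac1N\sum_{e\ni v,\ e\cap W=\emptyset}f(W\cup e)\ .$$
We multiply by $(-1)^{|B\setminus W|}$ and sum over $W\subset B$. For
$B'$ disjoint from $e$ we have
$\sum_{W\subset B'}(-1)^{|B'\setminus W|}f(W\cup e)=
\sum_{A\subset e}M(B'\cup A)$. Hence
$$M(B)=p_v\bigl(M(B)+M(B+v)\bigr)+\frac1N\sum_{e\ni v}(-1)^{|B\cap e|}
\sum_{A\subset e}M\bigl((B\setminus e)\cup A\bigr)\ .$$
If $e$ misses $B$, the terms $A=\emptyset$ and $A=\{v\}$ add up to
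$M(B)+M(B+v)$. The lemma now follows from (\ref{degrees}).\epf

\subsection{Closing the hierarchy}

The equation for a set involves larger sets. We break this regress by
using Proposition \ref{propconc} for large sets, and then descend by
positivity.

Set $k=10s^2$, so that $\eta^k=N^{-2}$. A {\it branch at $v$} is a pair
$(e,A)$ with $v\in e$, $A\subset e$ and $A\not\subset\{v\}$. It is
{\it plain} if $A\setminus\{v\}\subset X$. All branches at a piece are
plain. If a branch is not plain, then $A$ contains a piece.

\begin{lem}\label{lemplain}
Let $B_0\subset V$ be bounded and let $v_1,\dots,v_k$ be distinct
vertices outside $B_0$. Then
$$N^{-k}\sum M(B_0\cup A_1\cup\dots\cup A_k)\ll N^{-2}\ ,$$
where the sum is over all plain branches $(e_j,A_j)$ at $v_j$ such that
$B_0,e_1,\dots,e_k$ are pairwise disjoint.
\end{lem}

\pf We fix the set of those $j$ for which $v_j\in A_j$. This determines
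the pieces in $B_0\cup A_1\cup\dots\cup A_k$. The set
$A_j\setminus\{v_j\}$ runs through the non-empty subsets of
$T(e_j)=(e_j\cap X)\setminus\{v_j\}$, and the corresponding products of
$\xi_x$ add up to $y^{T(e_j)}-1$. By (\ref{Mexp}), it suffices to show
$\EE_{I\setminus J}|Y|\ll N^{-2}$ for bounded $J$, where
$$Y=N^{-k}\sum_{e_1,\dots,e_k}\ \prod_{j=1}^k\bigl(y^{T(e_j)}-1\bigr)\ .$$
Here $e_j$ runs through the set $\mathcal E_j$ of edges through $v_j$
missing $B_0$ and all other $v_l$, and $e_1,\dots,e_k$ are pairwise
disjoint.

The set $I\setminus J$ is tame, and $p_{I\setminus J}=p+O^*(1/N)$. We
apply Proposition \ref{propconc} to the lists
$(T(e))_{e\in\mathcal E_j}$, split according to size. Outside an event
of probability $ks\exp(-\sqrt N)$, we get
$$Q_j:=\frac1N\sum_{e\in\mathcal E_j}\bigl(y^{T(e)}-1\bigr)\ll\eta
\qquad(j=1,\dots,k)\ .$$
Write the indicator of pairwise disjointness as
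$\prod_{j<l}(1-1_{e_j\cap e_l\neq\emptyset})$ and expand it as a sum
over graphs on $\{1,\dots,k\}$. The contribution of a graph to $Y$ is,
up to sign, a product over its components. An isolated vertex $j$ gives
$Q_j$. A component with $t\geq2$ vertices gives $O^*(N^{1-t})$, since a
given $e_j\in\mathcal E_j$ meets only $O^*(1)$ edges of $\mathcal E_l$.
As $N^{1-t}\leq\eta^t$, we have $Y\ll\eta^k=N^{-2}$ outside the
exceptional event. On this event $Y\ll1$.\epf

\begin{lem}\label{lemclose}
Consider one of the two cases
\begin{itemize}
\item[(i)] $F=M$, $\delta=N^{-1}$, $k_0=1$;
\item[(ii)] $F(B)=M(B)-(-1)^{|B|}d(B)/N$, $\delta=N^{-2}$, $k_0=3$.
\end{itemize}
Suppose that $F(B)\ll N\delta$ and
$\cL F(B\setminus\{v\},v)\ll\delta$ for all bounded $B$ with
$|B|\geq k_0$ and all $v\in B$. Then $F(B)\ll\delta$ for all these $B$.
\end{lem}

\pf We first note that, for $|B_0|\geq2$ and $v\notin B_0$,
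\begin{equation}\label{dsmall}
\sum_{(e,A)\text{ branch at }v}d(B_0\cup A)\ll1\ .
\end{equation}
Indeed, $O^*(1)$ edges contain $B_0$, and $e$ must contain $v$ and
another vertex of one of them. Lemma \ref{lemplain} therefore holds with
$F$ in place of $M$ in both cases, provided that $|B_0|\geq2$.

Let $B=B_0\sqcup\{v_1,\dots,v_t\}$ be bounded, with $|B_0|\geq2$.
Applying the hypothesis on $\cL F$ successively at $v_1,\dots,v_t$, we
get
\begin{equation}\label{expand}
F(B)=(-N)^{-t}\sum F(B_0\cup A_1\cup\dots\cup A_t)+O^*(\delta)\ ,
\end{equation}
where the sum is over branches $(e_j,A_j)$ at $v_j$ with
$B_0,e_1,\dots,e_t$ pairwise disjoint. The successive applications in
fact impose weaker disjointness conditions. However, only $O^*(N^{t-1})$
choices of branches violate pairwise disjointness, and each of them
contributes $O^*(N^{-t}\cdot N\delta)$.

{\it Sets with many pieces.} Suppose that $|B|\geq k+2$ and that $B$
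contains at least $k$ pieces. We take $t=k$ and choose pieces for
$v_1,\dots,v_k$. All branches in (\ref{expand}) are plain, and Lemma
\ref{lemplain} gives $F(B)\ll\delta$.

{\it Large sets.} Suppose that $|B|\geq2k+2$. We take $t=2k$ and split
the sum in (\ref{expand}) according to the set of indices whose branches
are plain. If at least $k$ branches are not plain, every term is
$O^*(\delta)$ by the previous case. Otherwise we select $k$ indices with
plain branches, fix the other $k$ branches, and add their sets $A_j$ to
$B_0$. If a fixed edge contains a selected vertex, the remaining sum is
empty. If not, it differs from the sum in Lemma \ref{lemplain} by
$O^*(N^{k-1})$ terms of size $O^*(N\delta)$. Again $F(B)\ll\delta$.

{\it Descent.} Let $\ell\geq k_0$, and suppose that the lemma holds for
bounded sets with more than $\ell$ elements. Fix $B$ with $|B|=\ell-1$.
Set $\varphi(v)=F(B+v)$ for $v\notin B$ and $\varphi=0$ on $B$. Let
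$\widehat K(v,w)=d(\{v,w\})/N$ for $v\neq w$, with zero diagonal. In
$\cL F(B,v)$, the terms with $|A|\geq2$ contribute $O^*(\delta)$. The
terms with $|A|=1$ contribute $(\widehat K\varphi)(v)+O^*(\delta)$, the
error coming from the $O^*(1)$ edges through $v$ which meet $B$. Thus
\begin{equation}\label{linear}
\varphi(v)+(\widehat K\varphi)(v)\ll\delta\qquad(v\notin B)\ .
\end{equation}
Let $\bar\varphi$ be the mean of $\varphi$ on $X$. By (\ref{degrees})
and the Cauchy--Schwarz inequality,
\begin{align*}
\langle\varphi,(\Id+\widehat K)\varphi\rangle
&=p\sum_{x\in X}\varphi(x)^2
+\frac1N\sum_e\Bigl(\sum_{v\in e}\varphi(v)\Bigr)^2\\
&\geq p\sum_{x\in X}\varphi(x)^2
+\sum_{i\in I}\bigl(\varphi(i)+s_i\bar\varphi\bigr)^2\ .
\end{align*}
Since $\sum_is_i^2\bar\varphi^2\leq s\sum_x\varphi(x)^2$, this implies
$\|\varphi\|_2^2\ll\langle\varphi,(\Id+\widehat K)\varphi\rangle$. As
$|V|\leq2N$, (\ref{linear}) gives $\|\varphi\|_2\ll\sqrt N\delta$. The
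entries of $\widehat K$ are $O^*(1/N)$, so its rows have Euclidean norm
$O^*(N^{-1/2})$. Hence $(\widehat K\varphi)(v)\ll\delta$, and
$\varphi(v)\ll\delta$ by (\ref{linear}). The lemma follows by downward
induction from $\ell=2k+1$.\epf

\subsection{The three estimates}

Lemma \ref{lemhier} and the bound $M\ll1$ give $\cL M\ll1/N$. Case (i)
of Lemma \ref{lemclose} yields (\ref{M1}), for all bounded non-empty
subsets of $V$.

We insert this into Lemma \ref{lemhier}. For $B\neq\emptyset$, the value
$M(\emptyset)=1$ occurs only if $B\subset e$ and $A=\emptyset$. Hence
\begin{equation}\label{source}
\cL M(B,v)=(-1)^{|B|+1}d(B+v)/N+O^*(N^{-2})\qquad(B\neq\emptyset)\ .
\end{equation}
Together with (\ref{dsmall}), this verifies the hypotheses of case (ii).
We obtain (\ref{M3}), again for subsets of $V$.

It remains to treat pairs. Let $N^2\theta(x,b)$ be the number of pairs
$(e,e')$ of edges with $x\in e$, $b\in e'$ and $|e\cap e'|\geq2$, in the
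hypergraph of the full family $\{1,\dots,n\}$. There are at most $N$
choices for $e'$, and then $O^*(1)$ choices for $e$ and $x$. Thus
$\sum_x\theta(x,b)\ll1/N$.

Fix $b\in X$. Define $\varphi$ on $X$ by $\varphi(x)=M(\{b,x\})$ for
$x\neq b$ and $\varphi(b)=-1$. For $x\in X\setminus\{b\}$, the right
side of (\ref{source}) with $B=\{b\}$ and $v=x$ is
$K(x,b)+O^*(N^{-2})$. On the left side, the terms with $|A|\geq2$
contribute $O^*(N^{-2}+\theta(x,b))$ by (\ref{M3}). The terms with
$|A|=1$ contribute
$$\sum_{z\in X\setminus\{b\}}K(x,z)\varphi(z)+\beta+O^*(N^{-2})\ ,
\qquad\beta=\frac1N\sum_{i\in I}s_iM(\{b,i\})\ll\frac1N\ ,$$
and $\beta$ does not depend on $x$. Therefore
$$(\Id+K)\varphi=-{\bf 1}_{\{b\}}-\beta{\bf 1}_X+\psi\ ,$$
where $\psi(x)\ll N^{-2}+\theta(x,b)$ for $x\neq b$, and
$\psi(b)\ll1/N$ by (\ref{M1}). In particular $\|\psi\|_1\ll1/N$.

Every packing of $I$ has $pN$ holes, so $\sum_x\xi_x=0$. By (\ref{M1}),
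$$\sum_x\varphi(x)=-1-\EE_I(\xi_b^2)=-1/p+O^*(1/N)\ .$$
Applying $R$ to the equation for $\varphi$, we obtain
$$\varphi(a)=-\frac1{pN}-R(a,b)+(R\psi)(a)+O^*(N^{-2})\ .$$
Now $(\Id+K)^{-1}=\Id-K+K(\Id+K)^{-1}K$, and $R$ differs from this
matrix by a constant matrix with entries at most $1/N$. The rows of $K$
have Euclidean norm $O^*(N^{-1/2})$. By (\ref{positive}),
\begin{equation}\label{entries}
\text{all entries of }R-\Id\text{ are }O^*(1/N)\ .
\end{equation}
Hence $(R\psi)(a)=\psi(a)+O^*(N^{-2})$, which proves (\ref{M2}).\epf


\section{Proof of Proposition \ref{propstep}: Adding one piece}
\label{sectstep}

We write $p,K,R$ for $p_I,K_I,R_I$, and set $L=K_{\{j\}}$ and
$\ell=s_j$. The symbol $\Delta$ denotes the increment of a quantity from
$I$ to $I\cup\{j\}$. We have
$\alpha_{I\cup\{j\}}/\alpha_I=\sum_{e\in E_j}\PP_I(e\subset H)$ and
$\PP_I(e\subset H)=p^\ell\sum_{B\subset e}M(B)$. The sets $B$ of size
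$1$ contribute $\ell p^\ell\sum_xM(\{x\})=0$ in total. Thus
$$\frac{\alpha_{I\cup\{j\}}}{Np^\ell\alpha_I}=1+Z\ ,\qquad
Z=\frac1N\sum_{e\in E_j}\ \sum_{B\subset e,\ |B|\geq2}M(B)\ .$$
By (\ref{M1}) we have $Z\ll1/N$. This proves (\ref{step1}) and gives
$\log(1+Z)=Z+O^*(N^{-2})$.

Set $\theta_j=\sum_{a,b}L(a,b)\theta(a,b)$. Then
$\sum_j\theta_j\leq\frac DN\sum_{a,b}\theta(a,b)\ll1/N$. By (\ref{M2}),
the sets of size $2$ contribute
$$-\binom\ell2\frac1{pN}-\frac12\tr(RL)+O^*(N^{-2}+\theta_j)$$
to $Z$. The identity $\sum_{h\geq2}(-1)^h\binom th=\max(t-1,0)$ gives
$$\Delta\Lambda=\frac1{N^2}\sum_{e\in E_j}\ \sum_{B\subset e,\ |B|\geq2}
(-1)^{|B|}d(B)\ ,$$
and the sets of size $2$ account for $\frac12\tr(KL)$ in this sum. By
(\ref{M3}), the sets of size at least $3$ thus contribute
$\Delta\Lambda-\frac12\tr(KL)+O^*(N^{-2})$ to $Z$. Altogether,
\begin{equation}\label{increment}
\Delta\log\alpha=\log(Np^\ell)-\binom\ell2\frac1{pN}
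-\frac12\tr(RL)-\frac12\tr(KL)+\Delta\Lambda+O^*(N^{-2}+\theta_j)\ .
\end{equation}

We compare this with $\Delta\Psi$. The operators $R$ and $L$ have norms
at most $1/p$ and $s^2/N$. Hence
$$\Delta\log\det(\Id+K_0)=\log\det(\Id+RL)
=\tr(RL)-\frac12\tr\bigl((RL)^2\bigr)+O^*(N^{-2})\ .$$
The entries of $L$ are non-negative with sum at most $s^2$, and those of
$L^2$ have sum at most $s^4/N$. By (\ref{entries}),
$\tr((RL)^2)=\tr L^2+O^*(N^{-2})$. Moreover
$\Delta\tr K^2=2\tr(KL)+\tr L^2$. This gives
$$\Delta\Bigl(-\frac12\log\det(\Id+K_0)-\frac14\tr K^2\Bigr)
=-\frac12\tr(RL)-\frac12\tr(KL)+O^*(N^{-2})\ .$$
Finally, the increment of $\log(N^{|I|-s_I}N^{\underline{s_I}})$ is
$$\log N+\sum_{t=0}^{\ell-1}\log\Bigl(p-\frac tN\Bigr)
=\log(Np^\ell)-\binom\ell2\frac1{pN}+O^*(N^{-2})\ .$$
Comparison with (\ref{increment}) proves (\ref{step2}).\epf


\section{An integral for the series $U$}\label{sectU}

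\begin{prop}\label{propint}
Let $m=N-\sigma\geq1$ and $\Phi(v)=(1+v)^me^{-Nv}\prod_i(1+s_iv)$. Then
$$U(N^{-1},\sigma_1,\sigma_2,\dots)
=-\frac{N^me^{-N}}{m!}\int_{-1}^\infty\frac{\Phi'(v)}v\,dv\ .$$
\end{prop}

\pf The probability density
$\omega(v)=N^{m+1}(1+v)^me^{-N(1+v)}/m!$ on $(-1,\infty)$ satisfies
$(1+v)\omega'=-(\sigma+Nv)\omega$. Integrating
$((1+v)v^i\omega)'$ shows that its moments obey
$N\mu_{i+1}=(i+1-\sigma)\mu_i+i\mu_{i-1}$. By (\ref{recq}), we have
$q_i=\mu_{i-2}/N$ at $x=1/N$. With $Q(v)=\prod_i(1+s_iv)$, an
integration by parts gives
$$U=1-\frac1N\int\frac{(Q-1-\sigma v)\omega}{v^2}\,dv
=1-\frac1N\int\frac{\bigl((Q-1-\sigma v)\omega\bigr)'}v\,dv\ .$$
The function $((1+\sigma v)\omega)'/v=\sigma\omega'-m\omega/(1+v)$ has
integral $-N$. Hence $U=-\frac1N\int(Q\omega)'v^{-1}dv$.\epf

\noindent{\bf Proof of Corollary \ref{corU}}\ \ Implied constants depend
on $s$. The function $\Phi$ is the product of the factors
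$(1+av)e^{-av}$, where $a$ runs through $s_1,\dots,s_n$ and $m$ copies
of $1$. We have $\sum a^2=N(1+\kappa)$. The integrand $-\Phi'(v)/v$ is
the sum of all products in which one factor is replaced by $a^2e^{-av}$.

For $|v|\leq1/(2s)$ it equals $\Phi(v)\sum a^2/(1+av)$. In this range
$\Phi(v)\leq e^{-Nv^2/4}$, and there are bounded numbers $\beta,\beta'$
with
\begin{align*}
\log\Phi(v)&=-N(1+\kappa)v^2/2+\beta Nv^3+O(Nv^4)\ ,\\
\sum a^2/(1+av)&=N\bigl(1+\kappa+\beta'v+O(v^2)\bigr)\ .
\end{align*}
The odd terms integrate to zero, and Laplace's method gives the
contribution $\sqrt{2\pi N(1+\kappa)}\,(1+O(1/N))$.

For $v\geq1/(2s)$ the integrand is at most $sN((1+v)e^{-v})^{m-1}$. For
$-1\leq v\leq-1/(2s)$ we use $(1+v)e^{-v}\leq e^{-v^2/2}$ and the
inequality $|1-y|e^y\leq e^{y^2/2}$, valid for $y\geq0$. They bound the
absolute value of the integrand by
$sNe^s\exp(v^2(\sum_is_i^2-m+1)/2)$. Since $m\geq2N/3$, both ranges
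contribute an exponentially small amount. Stirling's formula yields
$$P(s_1,\dots,s_n)=N^{n-\sigma}N^{\underline\sigma}\sqrt{1+\kappa}\
\bigl(1+O(1/N)\bigr)\ .$$
The first claim follows from (\ref{main}) and
$\det(\Id+K)=(1+\kappa)\det(\Id+K_0)$.

For the second claim, note that $\tr K=0$ and $\|K\|\leq\kappa\leq1/3$,
so that $\log\det(\Id+K)=O(\tr K^2)$. Finally,
$0\leq4\Lambda\leq\tr K^2\leq D\kappa=O(Dn/N)$.\epf

\begin{rem}
At high density, $P$ cannot serve as the main term. Let all $s_i$ be
$2$, with $n$ even and $\sigma=0.9N$. The integral of $-\Phi'/v$ over
$[-1/2,\infty)$ is $O(N)$. Over $[-1,-1/2]$ it equals $-\int\Phi/v^2$,
where $\Phi\geq0$, and $\Phi>1.5^N$ on a fixed interval around $-0.95$.
Thus $P$ is negative for large $N$, while Theorem \ref{thmmain} still
applies.
\end{rem}


\section{Examples}\label{sectex}

\subsection{Pairs with differences $1,\dots,n$}

For the example of the introduction we have $D=1$, $\Lambda=0$ and
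$\tr K^2=-\tr K_0=2n/N$. The eigenvalues of $K_0$ are
$\lambda_k=\frac2N\sum_{i=1}^n\cos(2\pi ki/N)$ for $k\neq0$ and
$-N/2<k\leq N/2$. They are $O(1/|k|)$ and at least $-2u$, and they
converge to $\lambda_k^*=\sin(2\pi ku)/(\pi k)$. We have
$\sum_{k\neq0}\lambda_k^*=1-2u$, so dominated convergence gives
$$\det(\Id+K_0)=e^{\tr K_0}\prod_k(1+\lambda_k)e^{-\lambda_k}
\ \longrightarrow\ e^{-1}\prod_{k\geq1}(1+\lambda_k^*)^2\ .$$
This proves (\ref{skolem}).

\subsection{Partial transversals of Latin squares}

Choose $n$ rows of an arbitrary Latin square of order $k$. Let $X$
consist of the $k$ columns and the $k$ symbols. Each chosen row is a
piece, whose positions are its pairs $\{$column, symbol$\}$, each listed
twice. Let $A$ be the $k\times k$ matrix recording which pairs occur in
the chosen rows, and let $A_0$ be its restriction to vectors of sum
zero. We have $D=2$, $\Lambda=0$, $\tr K^2=2n/k$ and
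$\det(\Id+K_0)=(1-n/k)\det(\Id-k^{-2}A_0^TA_0)$. By Theorem
\ref{thmmain} and Stirling's formula, there is an absolute constant
$c>0$ such that, for $n\leq k-k^{1-c}$, the number of partial
transversals occupying exactly the chosen rows is
$$\bigl(1+o(1)\bigr)\,\frac{(k^{\underline n})^2}{k^n}\
\frac{e^{-n/(2k)}}{\sqrt{\det(\Id-k^{-2}A_0^TA_0)}}\ .$$
Formally setting $n=k$ gives the value $e^{-1/2}k!^2/k^k$ which is
proved in \cite{E2} for quasirandom Latin squares.

\subsection{Too few holes}\label{sectholes}

One might hope that (\ref{main}) holds with $\varepsilon=o(1)$ as soon
as $s$ and $D$ are bounded and $N-\sigma$ tends to infinity. This is
false.

\begin{prop}
For all large even $d$, the group $G=\mathbb F_2^d$ contains a family of
sets of size $4$ with $D\leq8$, $N-\sigma\geq\log_2N-6$ and $\alpha=0$.
\end{prop}

\pf If $\cS$ is the plane spanned by $u$ and $v$, then
$\sum_{x\in g+\cS}xx^T=uv^T+vu^T$ for every $g$. Let $A$ be the sum of
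these alternating matrices over a family of planes. Since
$\sum_{x\in G}xx^T=0$, any packing satisfies $A=\sum_{x\in H}xx^T$. The
rank of $A$ is then at most $N-\sigma$.

Set $m=4\lfloor(d-3)/4\rfloor$ and $n=(N-m)/4$. We start with $n-d/2$
distinct one-dimensional $\mathbb F_4$-subspaces of
$G\cong\mathbb F_4^{d/2}$, and add $d/2$ further planes one at a time.
If the current matrix $A$ is singular, its image has codimension at
least $2$. We then choose $u,v$ independent modulo this image, which
raises the rank by $2$. Otherwise we choose any independent $u,v$, and
the rank drops by at most $2$. At least $3N^2/8$ pairs $(u,v)$ are
available at each step, and only $O(dN)$ of them span a plane containing
a non-zero vector of a previously added plane. We avoid these. The final
family has $D\leq8$, and its matrix has rank at least $d-2>m$.\epf

\subsection{Too many repetitions}\label{sectrep}

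Let $t\in G$ be an involution and take $n$ copies of $\{1,t\}$, with
$n=O(N^{2/3})$. Then $D=2n$ and $\alpha=\prod_{j<n}(N-2j)$. We have
$\Lambda=n(n-1)/N$, and $K$ has the eigenvalues $\pm2n/N$, each with
multiplicity $N/2$. Expanding logarithms, we find
\begin{align*}
\log(\alpha/N^n)&=-\frac{n^2}N-\frac{2n^3}{3N^2}+o(1)\ ,\\
\Psi_{\{1,\dots,n\}}-n\log N&=-\frac{n^2}N-\frac{4n^3}{3N^2}+o(1)\ .
\end{align*}
Thus $\varepsilon=2n^3/(3N^2)+o(1)$. Formula (\ref{main}) can therefore
fail when $D$ is of order $N^{2/3}$, even at vanishing density.


\section{The conjectural range of validity}\label{sectconj}

Sections \ref{sectholes} and \ref{sectrep} show that both $1/p$ and $D$
have to be restricted. Our proof does not give the best exponents,
because each step of the descent in Lemma \ref{lemclose} loses a power
of $\Theta$. The terms neglected in (\ref{main}) come from
configurations of positions containing two independent cycles, and each
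cycle should cost a factor $D/N$. This heuristic suggests the following
statement, which I have not proved.

\begin{conj}
For fixed $s$, for $p$ bounded away from $0$ and for $D=o(\sqrt N)$,
Formula (\ref{main}) holds with $\varepsilon=O(D^2/N)$.
\end{conj}

For bounded $D$, the number of holes needed for (\ref{main}) is at least
of order $\log N$ if $s\geq4$, and at most $N^{1-c}$. Its true order of
magnitude also remains open.

\end{document}
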